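\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\TT}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\title[Geometric formality of generalised symmetric spaces]{On geometric formality of flag manifolds and generalised symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a geometrically formal generalised symmetric space of a compact simple Lie group has the real cohomology algebra of a symmetric space. Those of positive Euler characteristic are geometrically formal if and only if they are diffeomorphic to a symmetric space or to the twistor space of $G_2/SO(4)$. We also determine all geometrically formal generalised flag manifolds.
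\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about harmonic forms on homogeneous spaces $G/H$, where $G$ is a compact connected Lie group and $H$ is a closed connected subgroup. Following Kotschick~\cite{K}, a Riemannian metric on a closed manifold is called formal if its harmonic forms are closed under the wedge product, and a manifold carrying such a metric is called geometrically formal. The metrics we consider are arbitrary; no invariance is required.

Compact symmetric spaces are geometrically formal. Kotschick and Terzi\'c \cite{KT} asked what happens for the generalised symmetric spaces of compact simple groups. They found that these are always formal in the sense of Sullivan, but that geometric formality fails for the full flag manifolds of $G_2$ and of the classical simple groups of rank at least two, and for several other quotients by tori. Later they added the spaces $SU(n+2)/S(U(n)\times U(1)\times U(1))$ to this list~\cite{KT2}. Grama, Negreiros and Oliveira~\cite{GNO} treated the remaining full flag manifolds and further families of partial ones. These proofs start from explicit relations between two or more classes of degree two, and so do not reach spaces with $b_2\leq 1$. For invariant metrics there are further negative results of Amann and Ziller~\cite{AZ}, and positive ones in~\cite{KT3}.

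Here we obtain a classification. Let $G$ be simple, and let $Z=G_2/U(2)$ be the twistor space of $G_2/SO(4)$. We prove that a generalised symmetric space $G/H$ with $\rk G=\rk H$ is geometrically formal if and only if it is diffeomorphic to a symmetric space or to $Z$. Without any assumption on the ranks, geometric formality forces $G/H$ to have the real cohomology algebra of a symmetric space (Theorem~\ref{t:main}). The classification in equal rank also holds for spaces which are not generalised symmetric, provided that $b_2>0$ (Theorem~\ref{t:b2}) or that $G$ is of type $E$ (Theorem~\ref{t:E}). It determines the geometrically formal generalised flag manifolds of all compact groups (Theorem~\ref{t:flag}). The remarks at the end of the paper say what is left open.

As in~\cite{KT}, the obstruction is found in the exterior algebra of a single tangent space, but we use it differently. By Poincar\'e duality this exterior algebra retracts onto the cohomology. Contractions and wedge products with arbitrary forms therefore induce many differential operators on the cohomology algebra. On the other hand, invariant theory shows that this algebra has very few differential operators of low order and low degree.

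Section~\ref{s:coh} recalls the facts about cohomology and Weyl groups that we need. In Section~\ref{s:ops} we determine the relevant differential operators, and in Section~\ref{s:point} we construct such operators from a formal metric. The two are compared in Section~\ref{s:geoform}, which contains the main theorems.

\section{The real cohomology of generalised symmetric spaces}\label{s:coh}

Let $W$ be an irreducible Weyl group acting on a Euclidean space $\TT$ of dimension $n$, and let $W'\subset W$ be generated by reflections. To distinguish the degree of a polynomial from the cohomological degree, which is twice as large, we call the former its \emph{weight}. Write
\[
\R[\TT]^W=\R[P_1,\ldots,P_n] \ , \qquad \cB=\R[\TT]^{W'}=\R[x_1,\ldots,x_n] \ ,
\]
with homogeneous generators. The $P_i$ have weights $2=d_1<d_2\leq\ldots\leq d_n=h$, and $P_1=\frac12|\cdot|^2$. The $x_a$ have weights $e_1\geq e_2\geq\ldots\geq e_n$. For the exceptional groups of rank at least four the $d_i$ are
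\begin{alignat*}{2}
F_4&\colon\ 2,6,8,12 \ , &\qquad E_6&\colon\ 2,5,6,8,9,12 \ ,\\
E_7&\colon\ 2,6,8,10,12,14,18 \ , &\qquad E_8&\colon\ 2,8,12,14,18,20,24,30 \ .
\end{alignat*}
The $P_i$ form a regular sequence in $\cB$. We put
\[
\cA=\cA(W,W')=\cB/\langle P_1,\ldots,P_n\rangle \ ,
\]
and write $\cA_k$ for the part of weight $k$ and $\cA_+$ for the ideal of positive weights. This algebra has dimension $[W:W']$ and satisfies Poincar\'e duality.

\subsection{Homogeneous spaces with $\rk G=\rk H$}
For these we have the classical result:
\begin{thm}[\cite{Borel}]\label{t:Borel}
If $G$ is simple and $\rk G=\rk H$, then $H^*(G/H)\cong\cA(W_G,W_H)$.
\end{thm}
The subgroup $H$ is determined by the reflections in $W_H$. It is semisimple if and only if $\cA_1=0$.

\subsection{Generalised symmetric spaces}\label{ss:gss}
We call $G/H$ \emph{generalised symmetric} if $H$ is the identity component of the fixed point set of an automorphism of $G$ of finite order. For simply connected $G$ this fixed point set is connected. The following is due to Terzi\'c~\cite{T}; see also~\cite[Section~2.4]{KT}.
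\begin{thm}[\cite{T}]\label{t:T}
Let $G/H$ be generalised symmetric, with $G$ simple. Then
\[
H^*(G/H)\cong\cA(W,W_H)\otimes\wedge(z_1,\ldots,z_r) \ ,
\]
where $r=\rk G-\rk H$ and the $z_i$ have odd degrees. For an inner automorphism $W=W_G$. For an outer one, $W$ is the Weyl group of the fixed group of the corresponding diagram automorphism. It is then of type $B_n$, $G_2$ or $F_4$. The last case occurs only for $G=E_6$, with $z_1$, $z_2$ of degrees $9$ and $17$.
\end{thm}
By Kac's classification~\cite[Chapter~X, \S5]{Helgason}, the diagram of $H$ is obtained by removing a non-empty set of nodes from an affine diagram, which is twisted if the automorphism is outer. The group $W$ is the linear part of the associated affine reflection group, and $W_H$ is generated by the linear parts of the reflections at the remaining nodes. Every twisted diagram has the same Coxeter graph as an untwisted one. Hence the pairs $(W,W_H)$ arising from outer automorphisms all arise from inner automorphisms as well.

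For an inner automorphism, $H$ is semisimple if exactly one node is removed. If this node has label at most two, then $G/H$ is symmetric. Otherwise $G/H$ is $G_2/SU(3)=S^6$, or $(W,W')=(W_G,W_H)$ is one of the following eleven pairs:
\begin{equation}\label{list1}
\begin{split}
&F_4\supset A_2A_2,\ A_3A_1 \ ; \qquad E_6\supset A_2^3 \ ; \qquad E_7\supset A_5A_2,\ A_3^2A_1 \ ;\\
&E_8\supset E_6A_2,\ A_8,\ A_7A_1,\ D_5A_3,\ A_4^2,\ A_5A_2A_1 \ .
\end{split}
\end{equation}
By~\cite{BdS,Dynkin}, the only other non-symmetric semisimple subgroups of maximal rank in groups of type $E$ are
\begin{equation}\label{list2}
E_7\supset D_4A_1^3,\ A_1^7 \ ; \qquad
E_8\supset D_6A_1^2,\ D_4^2,\ D_4A_1^4,\ A_3^2A_1^2,\ A_2^4,\ A_1^8 \ .
\end{equation}

\subsection{Gradients of invariants}\label{ss:grad}
The formula $\theta_j\varphi=\langle\nabla P_j,\nabla\varphi\rangle$ defines a derivation $\theta_j$ of $\cB$ of weight $d_j-2$. Since $\theta_jP_i$ is a $W$-invariant of positive weight, $\theta_j$ descends to $\cA$. The derivation $\theta_1$ is multiplication by $k$ on $\cA_k$.

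The determinant of the matrix $(\theta_jP_i)$ is a multiple of the product of the roots, so it is non-zero exactly at the regular vectors of $\TT\otimes\C$. Let $d=h$, or let $W$ be of type $E$ and $d=d_{n-1}$. By Springer~\cite{Springer}, some element of $W$ has a regular eigenvector whose eigenvalue is a primitive $d$-th root of unity. In both cases $d$ divides only one of the $d_i$. Hence all the $P_i$ vanish at this vector, except for the one of weight $d$.

The invariant $\theta_jP_i$ has weight less than $2h$. Therefore
\begin{equation}\label{eq:eta}
\theta_jP_i\equiv\gamma_{ij}P_n \mod P_1,\ldots,P_{n-1} \ ,
\end{equation}
with constants $\gamma_{ij}$ which vanish unless $d_i+d_j=h+2$. Evaluating at the regular vector for $d=h$ shows that $(\gamma_{ij})$ is invertible. This is the matrix of Saito's flat metric~\cite{Saito}.

\section{Differential operators on the cohomology algebras}\label{s:ops}

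A linear map $D\colon\cA\to\cA$ is a differential operator of order $\leq q$ if all its $(q+1)$-fold commutators with multiplication operators vanish. The $q$-fold commutator with $a_1,\ldots,a_q$ is then multiplication by an element $\sigma(a_1,\ldots,a_q)$. The symbol $\sigma$ is symmetric and is a derivation in each argument. It vanishes if and only if $D$ has order $\leq q-1$. We say that $D$ and $\sigma$ have weight $w$ if they raise weights by $w$.

\begin{defn}
The algebra $\cA$ is \emph{$(q,w)$-rigid} if every differential operator of order $\leq q$ and weight $w$ has the form $\sum_{r=0}^q a_r\theta_1^r$ with $a_r\in\cA_w$.
\end{defn}

By induction on the order, $\cA$ is $(q,w)$-rigid if for $1\leq r\leq q$ every symmetric $r$-fold derivation of weight $w$ lies in $\cA_w\cdot\theta_1^{\otimes r}$.

We shall work in the rings
\[
\cC=\cB/\langle P_1,\ldots,P_{n-1}\rangle \ , \qquad \cX=\cB/\langle P_1,\ldots,P_{n-2}\rangle \ ,
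\]
which are Cohen--Macaulay of dimensions one and two respectively.

\subsection{Derivations}
Shiga and Tezuka~\cite{ST} used the Jacobian of the basic invariants to show that $H^*(G/H)$ has no derivations of negative degree if $\rk G=\rk H$. For automorphisms see Papadima~\cite{P}. The next proof is in the spirit of~\cite{ST}, and gives the derivations of all degrees. For $W$ of type $A$ and $W'$ trivial, the generation statement is dual to a special case of the operator theorem of Rhoades and Wilson~\cite{RW}.

\begin{prop}\label{p:der}
Every derivation of $\cA$ has the form $\sum a_j\theta_j$ with $a_j\in\cA$. For derivations of weight less than $h-e_1$ the homogeneous coefficients $a_j$ are unique.
\end{prop}
\begin{proof}
Lift the derivation to a derivation $\delta$ of the polynomial ring $\cB$. In $\cC$ we have $\delta P_i=b_iP_n$ for certain $b_i$. Choose $a_j$ with $\sum_j\gamma_{ij}a_j=b_i$, and put $\delta'=\delta-\sum a_j\theta_j$. By~\eqref{eq:eta},
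\[
\sum_a\frac{\partial P_i}{\partial x_a}\,\delta'x_a=\delta'P_i=0 \quad\text{in } \cC \ .
\]
The determinant of $(\partial P_i/\partial x_a)$ divides $\det(\theta_jP_i)$, which in $\cC$ is a non-zero multiple of $P_n^n$. So it is not a zero-divisor in $\cC$, and $\delta'x_a=0$ in $\cC$ for all $a$.

Now let $\sum a_j\theta_j$ have weight less than $h-e_1$ and vanish on $\cA$. Its values on the $x_a$ have weights less than $h$, so they vanish in $\cC$. Then so do its values $P_n\sum_j\gamma_{ij}a_j$ on the $P_i$, whence $a_j=0$.
\end{proof}

In particular $\cA$ is always $(1,0)$-rigid. If $W$ is of type $E$ or $F_4$, it is $(1,w)$-rigid for $w\leq2$.

\subsection{Operators of order two}

\begin{prop}\label{p:two}
For all the pairs in~\eqref{list1} and~\eqref{list2} the algebra $\cA$ is $(2,0)$-rigid and $(2,1)$-rigid. If $W$ is of type $E$, it is also $(2,2)$-rigid.
\end{prop}

We first prove two lemmas for $W$ of type $E$. Put $\kappa=2d_{n-1}-h$, so that $\kappa=6$, $10$, $18$ for $E_6$, $E_7$, $E_8$.

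\begin{lem}\label{l:rank}
Suppose $d_s-2<\kappa$, and let $U$ be the $n\times s$ matrix $(\theta_jx_a)_{a\leq n,\,j\leq s}$ over $\cX$. Then $U$ has a left inverse locally on the complement of the origin in $\operatorname{Spec}\cX$. If $b$ is an $n\times s$ matrix over $\cX$ such that $bU^t$ is symmetric, then $b=Ua$ for an $s\times s$ matrix $a$ over $\cX$.
\end{lem}
\begin{proof}
For the first claim it suffices to show that the first $s$ columns of $(\theta_jP_i)$ are independent at every non-zero complex point where $P_1,\ldots,P_{n-2}$ vanish. If $P_n$ vanishes there too, the point is regular by Subsection~\ref{ss:grad}, and the whole matrix is invertible.

Suppose that $P_n\neq0$ at the point, and that $\sum_{k\leq s}c_k\theta_kP_i=0$ there for all $i$. Let $j$ be minimal with $c_j\neq0$, and choose $i$ with $d_i+d_j=h+2$. The weights $d_k$ are distinct, so $\gamma_{ij}\neq0$. In $\cX$ we have $\theta_jP_i=\gamma_{ij}P_n$. For $j<k\leq s$ the weight of $\theta_kP_i$ lies strictly between $h$ and $h+\kappa=2d_{n-1}$. No monomial in $P_{n-1}$ and $P_n$ has such a weight, so $\theta_kP_i=0$ in $\cX$. This contradicts $c_j\neq0$.

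If $U'$ is a local left inverse, then $bU^t=Ub^t$ gives $b=U(b^tU'^t)$. The local solutions of $b=Ua$ are unique, so they glue. They extend over the origin because $\cX$ has depth two.
\end{proof}

\begin{lem}\label{l:bider}
Let $\beta$ be a symmetric biderivation of $\cA$ of weight $w$, where $e_1+w<\kappa$ and $e_1+e_2+w<d_{n-1}$. Then $\beta=\sum a_{ij}\theta_i\otimes\theta_j$ with $a_{ij}\in\cA$.
\end{lem}
\begin{proof}
By Proposition~\ref{p:der} we can write $\beta(x_a,\cdot)=\sum_{j\leq s}b_{aj}\theta_j$, with $d_s-2<\kappa$. Lift the $b_{aj}$ to homogeneous elements of $\cX$. Then $bU^t$ lifts the symmetric matrix $(\beta(x_a,x_{a'}))$. The off-diagonal entries of $bU^t-Ub^t$ lie in $\langle P_{n-1},P_n\rangle$ and have weights at most $e_1+e_2+w$, so they vanish. By Lemma~\ref{l:rank} we have $bU^t=UaU^t$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
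For the subgroups of $E_6$, $E_7$, $E_8$ in~\eqref{list1} and~\eqref{list2} we have $e_1\leq3$, $6$, $12$ and $e_1+e_2\leq6$, $11$, $21$ respectively. So Lemma~\ref{l:bider} applies for $w\leq2$. As $\theta_2$ has weight at least three, $\beta$ lies in $\cA_w\cdot\theta_1\otimes\theta_1$.

For $F_4$ we argue directly. Here $\cA_1=0$ and $\theta_2$ has weight four. We have to show that a symmetric biderivation $\beta$ is a multiple of $\theta_1\otimes\theta_1$ if $w=0$, and vanishes if $w=1$.

\smallskip
\emph{The subgroup $A_2A_2$.} There are coordinates with $u_1+u_2+u_3=0=v_1+v_2+v_3$ in which the short roots are $\pm(u_i+v_j)$ and $v_i-v_j$. The algebra $\cA$ is generated by $q=\sum v_i^2$, $a=u_1u_2u_3$ and $b=v_1v_2v_3$, and the first relation is $P_2$, of weight six. We may take
\[
P_2=\sum_{i,j}(u_i+v_j)^6+\sum_{i<j}(v_i-v_j)^6\equiv9(a^2+20ab-8b^2) \ ,
\]
where the congruence is modulo $\sum u_i^2$ and $q$. The gradient of $q$ is a multiple of the Euler field in the $v_i$. Hence $\theta_2q$ is congruent to a non-zero multiple of $b(5a-4b)$. Note that these two quadratic forms in $a$, $b$ are coprime.

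If $w=0$, then $\beta(x,\cdot)=\varphi(x)\theta_1$ for $x$ of weight two or three. Write $\varphi(q)=2cq$. For $f\in\cA_3$, symmetry gives $3\varphi(q)f=2\varphi(f)q$, so $\varphi(f)=3cf$ and $\beta=c\,\theta_1\otimes\theta_1$.

If $w=1$, then $\beta(q,\cdot)=\ell\theta_1$ with $\ell\in\cA_3$, and $\beta(f,\cdot)=\lambda(f)q^2\theta_1+\mu(f)\theta_2$ with real $\lambda(f)$, $\mu(f)$. Symmetry gives
\[
3\ell f=2\lambda(f)q^3+\mu(f)\theta_2q \ .
\]
Reducing modulo $q$, we see that $\ell a$ and $\ell b$ lie in the span of the two coprime quadratic forms. Thus $\ell=0$. It follows that $\mu=0$, and then that $\lambda=0$.

\smallskip
\emph{The subgroup $A_3A_1$.} In the standard coordinates $u_1,\ldots,u_4$ this is $D_3B_1\subset B_4$. Let $\sigma_i$ be the elementary symmetric functions of the $u_j^2$. Modulo $\sigma_1$, the invariants of $F_4$ of weights six and eight are $\sigma_3$ and $\sigma_2^2+12\sigma_4$, as one sees by taking power sums of the short roots. Thus $\cA$ is generated by $q=u_4^2$, $f=u_1u_2u_3$ and $g=\sigma_2$, and its relations in weights less than twelve are generated by
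\begin{equation}\label{eq:F4}
f^2+qg+q^3=0 \ , \qquad g^2-12q^2g-12q^4=0 \ .
\end{equation}
In particular, multiplication by $q$ is injective on $\cA_8$.

If $w=0$, we can argue as before and subtract a multiple of $\theta_1\otimes\theta_1$ to achieve $\beta(q,\cdot)=\beta(f,\cdot)=0$. Applying $\beta(g,\cdot)$ to the first relation gives $q\beta(g,g)=0$, so $\beta=0$.

If $w=1$, then $\beta(q,\cdot)=cf\theta_1$ and $\beta(g,\cdot)=c'qf\theta_1$. Symmetry gives $4cfg=2c'q^2f$, so $c=c'=0$. Write $\beta(f,f)=f(\lambda q^2+\mu g)$. Applying $\beta(f,\cdot)$ to the first relation gives
\[
0=f\beta(f,f)=-q(g+q^2)(\lambda q^2+\mu g) \ .
\]
The second relation in~\eqref{eq:F4} is not divisible by $g+q^2$. Therefore $\lambda=\mu=0$.
\end{proof}

\subsection{Operators of order three}
The pair $E_8\supset A_8$ is the only one in our lists with $\cA_2=0$, and for it we need more.

\begin{prop}\label{p:three}
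For $E_8\supset A_8$ the algebra $\cA$ is $(3,0)$-rigid and $(3,1)$-rigid.
\end{prop}

We begin with some coefficients of the invariants. Choose coordinates $u_1,\ldots,u_9$ with sum zero in which the roots are $u_i-u_j$ and $\pm(u_i+u_j+u_k)$. Then $\cB=\R[p_2,\ldots,p_9]$, where $p_k=\sum u_i^k$. Let $Q_k$ be the sum of the $k$-th powers of the roots. With $p(t)=\sum e^{tu_i}$, the series $\sum Q_kt^k/k!$ is the even part of
\[
p(t)p(-t)-9+\tfrac13\big(p(t)^3-3p(t)p(2t)+2p(3t)\big) \ .
\]
For even $k$, the coefficient of $p_k$ in this expression for $Q_k$ is $c_k=90-9\cdot2^k+2\cdot3^{k-1}$. For odd $i<j$ with $i+j=k$, that of $p_ip_j$ is $\binom ki(16-2^i-2^j)$. If $k>9$, Newton's identities express $p_k$ through $p_2,\ldots,p_9$, and this adds $kc_k/(ij)$ to the coefficient of $p_ip_j$. We find
\begin{equation}\label{eq:coeff}
Q_8=2160\,p_8+\ldots \ , \quad Q_{12}=30240\,p_3p_9+\ldots \ , \quad Q_{14}=-110880\,p_5p_9+\ldots
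\end{equation}
Decomposable invariants of these weights are divisible by $p_2$, so we may take $Q_8$, $Q_{12}$, $Q_{14}$ as $P_2$, $P_3$, $P_4$. Moreover, $p_7^2$ occurs in $P_4$ and $p_9^2$ occurs in $P_5$. Otherwise all the $P_i$ would vanish on the $p_7$-axis or on the $p_9$-axis.

From now on we use $P_1,p_3,\ldots,p_7,P_2,p_9$ as the generators of $\cB$. This does not affect the four quadratic coefficients just discussed. In weights less than twelve, $\cA$ and $\cC$ agree with the polynomial ring on $p_3,\ldots,p_7,p_9$.

\begin{lem}\label{l:A8}
For $E_8\supset A_8$ the conclusion of Lemma~\ref{l:bider} holds for all $w\leq8$.
\end{lem}
\begin{proof}
Lemma~\ref{l:bider} covers $w\leq6$. For $w=7$ or $8$ we follow its proof, taking the rows of $b$ belonging to $P_1$ and $P_2$ to be zero. We can use $s=5$ if $w=7$. If $w=8$ we can use $s=4$, because $\theta_5$ has weight $16$ and $\cA_1=0$.

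The off-diagonal entries of $bU^t-Ub^t$ have weights at most $25$. In this range the ideal $\langle P_7,P_8\rangle\subset\cX$ is spanned by $P_7$, of weight $24$. So the only possible non-zero entries are a pair $\pm cP_7$, with $c\in\R$. They belong to the generators $(x,x')=(P_2,p_9)$ if $w=7$, and to $(x,x')=(p_7,p_9)$ if $w=8$. We have to show that $c=0$.

Let $dP_i$ be the row vector of partial derivatives of $P_i$. For $i\leq8-s$ we have $dP_i\cdot U\equiv0$ modulo $P_7$, by~\eqref{eq:eta}. If $U'$ is a local left inverse of $U$, then $\nu_i=dP_i-dP_i\cdot UU'$ satisfies $\nu_iU=0$ and $\nu_i\equiv dP_i$ modulo $P_7$. Hence
\[
\nu_i(bU^t-Ub^t)\nu_k^t=0 \qquad\text{for } i,k\leq8-s \ .
\]
Cancelling the non-zero-divisor $P_7$ and then reducing modulo $P_7$, we obtain
\[
c\cdot\det\frac{\partial(P_i,P_k)}{\partial(x,x')}=0
\]
in $\cC$ away from the origin, and so in $\cC$. For $w=7$ take $(i,k)=(2,3)$; the determinant is $30240\,p_3$. For $w=8$ take $(i,k)=(3,4)$; the determinant has weight ten and contains the monomial $p_3p_7$. Both are non-zero in $\cC$, so $c=0$.
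\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
In view of Proposition~\ref{p:two}, we only have to consider a symmetric threefold derivation $\tau$ of weight $w\in\{0,1\}$. For $3\leq k\leq7$, Lemma~\ref{l:A8} gives
\[
\tau(p_k,\cdot,\cdot)=a_k\,\theta_1\otimes\theta_1+b_k\,\theta_1\otimes\theta_2+b'_k\,\theta_2\otimes\theta_1 \ .
\]
Since $\theta_2$ has weight six, $b_k$ and $b'_k$ are constants, and they vanish for $k\leq4$. Symmetry of $\tau(p_3,p_4,p_3)$ gives $12a_3p_3p_4=9a_4p_3^2$. Thus $a_3=3cp_3$ with $c\in\cA_w$. After subtracting $c\,\theta_1^{\otimes3}$ we have $\tau(p_3,\cdot,\cdot)=0$, and we claim that now $\tau=0$.

The derivation
\[
\tau(p_k,p_3,\cdot)=(3a_kp_3+b'_k\theta_2p_3)\theta_1+3b_kp_3\theta_2
\]
vanishes and has weight at most $11$. The uniqueness in Proposition~\ref{p:der} shows that $b_k=0$. Exchanging the last two arguments we get $b'_k=0$, and then $a_k=0$. So $\tau$ is determined by $y=\tau(p_9,p_9,p_9)$, which has weight $27+w$.

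Applying $\tau(p_9,p_9,\cdot)$ to the $P_i$ shows that $y$ annihilates all $\partial P_i/\partial p_9$. Taking $i=3,4,5$, we see that $y$ annihilates the ideal $J=\langle p_3,p_5,p_9\rangle$. The top weight of $\cA$ is $84$. By Poincar\'e duality, $y=0$ will follow once we know that $\cA/J$ vanishes in weights $56$ and $57$.

Now $\cA/J$ is the quotient of $\R[p_4,p_6,p_7]$ by the images of $P_3,\ldots,P_8$, and the image of $P_4$ is non-zero. Substitute $p_k=t_k^k$, with variables $t_4,t_6,t_7$ of weight one. The extended ideal has height three, and the ideal generated by $P_3,\ldots,P_7$ has height at least two. So the extended ideal contains a regular sequence of weights $14$, $24$, $30$, and the quotient by it vanishes above weight $65$. This quotient is free over $\cA/J$, with a basis element $t_4^3t_6^5t_7^6$ of weight $14$. Therefore $\cA/J$ vanishes above weight $51$.
\end{proof}

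\section{Harmonic forms at a point}\label{s:point}

Let $V$ be an oriented Euclidean vector space of dimension $m$, identified with its dual, and let $\Lambda$ be its exterior algebra. For $\xi\in\Lambda$ we denote by $\iota_\xi$ the adjoint of $\xi\wedge\cdot$. A graded subalgebra $\cH\subset\Lambda$ will be called \emph{admissible} if it satisfies Poincar\'e duality in dimension $m$.

Let $M$ be a closed connected oriented $m$-manifold. The image of any embedding of graded algebras $H^*(M)\to\Lambda$ is admissible. For a formal metric on $M$, harmonic forms have constant length~\cite{K}. Evaluation at a point is then such an embedding, and its image satisfies $*\cH=\cH$.

Let $\cH$ be admissible. For $\varphi\in\Lambda^k$ there is a unique $\pi\varphi\in\cH^k$ with $\pi\varphi\wedge y=\varphi\wedge y$ for all $y\in\cH^{m-k}$. The map $\pi$ is an $\cH$-linear retraction. If $*\cH=\cH$, it is the orthogonal projection.

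For the rest of this section suppose that $\cA=\cA(W,W')$ is a tensor factor of $\cH$, that is, $\cH=\cA\otimes\cA'$ as graded algebras. Composing $\pi$ with the augmentation of $\cA'$, we obtain an $\cA$-linear retraction $\rho\colon\Lambda\to\cA$.

\begin{lem}\label{l:ops}
For $\zeta\in\Lambda^{q+2w}$ and $\xi\in\Lambda^q$ with $q\geq1$, the formula
\[
D_{\zeta,\xi}\,x=\rho(\zeta\wedge\iota_\xi x)
\]
defines a differential operator on $\cA$ of order $\leq q$ and weight $w$, which vanishes on constants. For $q=1$ it is a derivation.
\end{lem}
\begin{proof}
For $v\in V$ and an even form $a$, the commutator of $\iota_v$ with $a\wedge\cdot$ is $\iota_va\wedge\cdot$. So the commutator of $\zeta\wedge\iota_{v_1}\cdots\iota_{v_q}$ with $a\wedge\cdot$ is a sum of operators of the same kind with fewer contractions. Since $\rho$ is $\cA$-linear, the claim follows.
\end{proof}

Assume that $*\cH=\cH$ and $\cH^{2k}=\cA_k$. Then
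\begin{equation}\label{eq:adj}
\langle D_{\zeta,\xi}\,x,y\rangle=\langle\zeta\wedge\iota_\xi x,y\rangle \qquad\text{for } x\in\cA,\ y\in\cA_k \ .
\end{equation}
If $\cA$ is $(q,0)$-rigid and $\eta\in\Lambda^q$, then $D_{\eta,\eta}=\chi_\eta(\theta_1)$ for a polynomial $\chi_\eta$ of degree $\leq q$ with $\chi_\eta(0)=0$. For every $k$ with $\cH^{2k}=\cA_k$, equation~\eqref{eq:adj} gives
\begin{equation}\label{eq:chi}
\chi_\eta(k)=|\iota_\eta y|^2 \qquad\text{for all unit vectors } y\in\cA_k \ .
\end{equation}

\section{Failure of geometric formality}\label{s:geoform}

We use harmonic forms of degree two, four or six, whichever is the lowest degree available. The first case is the simplest, and does not involve the Hodge star.

\begin{thm}\label{t:b2}
Let $G$ be simple, $\rk G=\rk H$ and $b_2(G/H)>0$. The following are equivalent:
\begin{enumerate}
\item $G/H$ is geometrically formal,
\item $H^*(G/H)$ embeds as a graded algebra in the exterior algebra of $\R^m$, where $m=\dim G/H$,
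\item $G/H$ is diffeomorphic to a Hermitian symmetric space or to $Z$.
\end{enumerate}
If these conditions fail, then $G/H\times N$ is not geometrically formal for any closed connected oriented manifold $N$.
\end{thm}

We first prove the following algebraic statement.

\begin{lem}\label{l:2forms}
Suppose that $\cA_1\neq0$ and that $\cA$ is a tensor factor of an admissible algebra. Then $W'$ is a maximal parabolic subgroup of $W$, and $(W,W')$ either belongs to a Hermitian symmetric pair or is of type $(G_2,A_1)$.
\end{lem}
\begin{proof}
Choose $0\neq\omega\in\cA_1$. The values at $\omega$ of all derivations of $\cA$ form an ideal $I$. By Proposition~\ref{p:der} it is generated by $\theta_1\omega,\ldots,\theta_n\omega$. We claim that $I=\cA_+$.

Suppose that $y\in\cA_k\setminus I$, with $k\geq1$. For $u,v\in V$ the derivation $D_{\iota_u\omega,v}$ has weight zero, so it equals $c(u,v)\theta_1$ for a constant $c(u,v)$. Then
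\[
c(u,v)\,ky=\rho(\iota_u\omega\wedge\iota_vy)=-\rho(\iota_vy\wedge\iota_u\omega)=-D_{\iota_vy,u}\,\omega\in I \ .
\]
Thus $c(u,v)=0$, and $\rho(\iota_u\omega\wedge\iota_v\omega)=c(u,v)\omega=0$ for all $u$ and $v$. But the normal form of a two-form shows that $\omega$ is a linear combination of the forms $\iota_u\omega\wedge\iota_v\omega$. So $\omega=\rho\omega=0$, a contradiction.

It follows that the $\theta_j\omega$, which have weights $d_j-1$, generate $\cA$ as an algebra. They are invariant under the stabiliser $W_\omega\supset W'$ of the linear form $\omega$. Hence $\cA(W,W_\omega)\to\cA(W,W')$ is onto, and comparing dimensions gives $W'=W_\omega$. Only $\theta_1\omega$ has weight one, so $W'$ is a maximal parabolic subgroup.

If $k$ occurs more often among the $e_a$ than among the $d_i$, then $\cA$ has an indecomposable element of weight $k$, and so $k+1$ is one of the $d_j$. If $W'$ has at least two irreducible components, this applies to $k=2$, and $W$ is of type $A$. Outside type $A$, therefore, $W'$ is obtained by removing an end node. The same criterion excludes
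\begin{align*}
&(E_6,A_5),\ (E_7,A_6),\ (E_8,A_7) &&\text{with } k=3 \ ,\\
&(F_4,B_3),\ (E_7,D_6),\ (E_8,D_7) &&\text{with } k=4 \ ,\\
&(E_8,E_7) &&\text{with } k=6 \ .
\end{align*}
What remains are all maximal parabolic subgroups in type $A$, the end nodes in types $B$, $C$, $D$ and $G_2$, and the pairs $(E_6,D_5)$ and $(E_7,E_6)$. These are the pairs in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:b2}]
We saw in Section~\ref{s:point} that (1) implies (2). If (2) holds, or if $G/H\times N$ is geometrically formal, then Lemma~\ref{l:2forms} applies to $\cA=H^*(G/H)$. So $(G,H)$ is a Hermitian symmetric pair, or $G/H$ is one of
\[
SO(2n+1)/U(n)=SO(2n+2)/U(n+1) \ , \qquad Sp(n)/(U(1)\times Sp(n-1))=\C P^{2n-1} \ ,
\]
or it is one of the two spaces $G_2/U(2)$. The latter are the five-dimensional complex quadric and $Z$. This gives (3).

Finally, symmetric spaces are geometrically formal. The manifold $Z$ is K\"ahler and has the real cohomology of $\C P^5$. The harmonic forms of a K\"ahler metric on it are spanned by the powers of the K\"ahler form, so the metric is formal.
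\end{proof}

A generalised flag manifold, that is, the quotient of a compact connected group by the centraliser of a torus, is a product of flag manifolds of simple groups. Products of formal metrics are formal. Thus Theorem~\ref{t:b2} implies:

\begin{thm}\label{t:flag}
A generalised flag manifold is geometrically formal if and only if each of its simple factors is diffeomorphic to a Hermitian symmetric space or to $Z$.
\end{thm}

We now turn to spaces with $b_2=0$.

\begin{thm}\label{t:E}
Let $G$ be of type $E_6$, $E_7$ or $E_8$, and let $\rk G=\rk H$. Then $G/H$ is geometrically formal if and only if $(G,H)$ is a symmetric pair.
\end{thm}

The proof needs one lemma about four-forms and one about six-forms.

\begin{lem}\label{l:4forms}
Let $\cA$ be a tensor factor of an admissible algebra $\cH$ with $*\cH=\cH$. Let $2\leq k<t$, and suppose that $\cA_t\neq0$ and that $\cH^{2j}=\cA_j$ for $j\leq t$. If $\cA$ is $(2,0)$-rigid and $(2,k-2)$-rigid, then $\cA_k=\alpha\cA_{k-2}$ for every non-zero $\alpha\in\cA_2$.
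\end{lem}
\begin{proof}
Otherwise there is a unit vector $y\in\cA_k$ orthogonal to $\alpha\cA_{k-2}$. Choose $\xi\in\Lambda^2$ such that the two-form $\eta=\iota_\xi\alpha$ is non-zero. For every $\zeta\in\Lambda^{2k-2}$, rigidity gives $D_{\zeta,\xi}\,\alpha\in\alpha\cA_{k-2}$. By~\eqref{eq:adj} this means $\langle\zeta\wedge\eta,y\rangle=0$. Hence $\iota_\eta y=0$. On the other hand $\iota_\eta\alpha\neq0$, because $\langle\iota_\eta\alpha,\xi\rangle=|\eta|^2$.

By~\eqref{eq:chi}, the polynomial $\chi_\eta$ of degree $\leq2$ vanishes at $0$ and at $k$, and is positive at $2$. So $k>2$ and $\chi_\eta(t)<0$. This contradicts~\eqref{eq:chi}.
\end{proof}

\begin{lem}\label{l:6forms}
The algebra $\cA$ of the pair $E_8\supset A_8$ is not isomorphic to an admissible algebra $\cH$ with $*\cH=\cH$.
\end{lem}
\begin{proof}
Suppose that $\cA=\cH$, so that $m=168$. Choose unit vectors $f\in\cA_3$ and $g\in\cA_4$, and consider the skew-symmetric map $F\colon\Lambda^3\to\Lambda^3$ given by $F\xi=\iota_\xi f$. Let $\eta=F\xi$ be a unit vector in its image. For $\zeta\in\Lambda^5$ the operator $D_{\zeta,\xi}$ has weight one, so it vanishes by Proposition~\ref{p:three}. As before, \eqref{eq:adj} gives $\iota_\eta g=0$.

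By Proposition~\ref{p:three} and~\eqref{eq:chi} we have $\chi_\eta(t)=t(t-4)\ell(t)$ with an affine function $\ell$. Since $\cA_5\neq0$, we have $\ell(5)\geq0$. Applying~\eqref{eq:chi} to the volume form gives $\chi_\eta(84)=1$. Therefore
\[
|F\eta|^2=\chi_\eta(3)=-3\ell(3)=\frac{6\ell(84)-243\ell(5)}{79}\leq\frac{6}{79\cdot80\cdot84} \ .
\]
The map $F$ vanishes on the orthogonal complement of its image. Summing over an orthonormal basis of the image, we obtain
\[
20=\binom63|f|^2=\operatorname{tr}F^tF\leq\binom{168}{3}\cdot\frac{6}{79\cdot80\cdot84}<9 \ ,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
If $H$ is not semisimple, the claim follows from Lemma~\ref{l:2forms}. If $H$ is semisimple and the pair is not symmetric, then it occurs in~\eqref{list1} or~\eqref{list2}. Suppose there is a formal metric, and identify $\cA$ with the algebra $\cH$ of values of harmonic forms at a point. Lemma~\ref{l:6forms} excludes $A_8$.

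In all other cases $H$ has at least two simple factors, so there is a non-zero $\alpha\in\cA_2$. By Proposition~\ref{p:two} we can apply Lemma~\ref{l:4forms} with $k=2$, $3$ or $4$, taking for $t$ the top weight. If $H$ has three or more factors, then $\dim\cA_2\geq2$, which contradicts the case $k=2$. If $H$ has a factor $A_r$ with $r\geq2$, then $\cA_3\neq0=\cA_1$, which contradicts the case $k=3$. Only $D_4^2$ is left. There $\dim\cA_4=5$ and $\dim\cA_2=1$, which contradicts the case $k=4$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{t:main}
Let $G/H$ be a generalised symmetric space of a compact simple Lie group, with $H$ connected.
\begin{enumerate}
\item If $G/H$ is geometrically formal, then its real cohomology algebra is that of a compact symmetric space.
\item If $\rk G=\rk H$, then $G/H$ is geometrically formal if and only if it is diffeomorphic to a symmetric space or to $Z$.
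\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $G/H$ has a formal metric. By Theorem~\ref{t:T}, the values of the harmonic forms at a point make up an admissible algebra $\cH=\cA\otimes\wedge(z_1,\ldots,z_r)$ with $*\cH=\cH$.

We first show that $(W,W_H)$ does not occur in~\eqref{list1}. If $W$ is of type $E$, then $W=W_G$, and this is contained in Theorem~\ref{t:E}. If $W$ is of type $F_4$, then either $r=0$, or there are two odd generators, of degrees $9$ and $17$. In both cases $\cH^{2j}=\cA_j$ for $j\leq4$. For both subgroups in~\eqref{list1} we have $\cA_1=0$, while $\cA_2$, $\cA_3$ and $\cA_4$ are non-zero. By Proposition~\ref{p:two} this contradicts Lemma~\ref{l:4forms} with $k=3$ and $t=4$.

If $\cA_1=0$, it now follows from Subsection~\ref{ss:gss} that $\cA$ is the cohomology algebra of a symmetric space. If $\cA_1\neq0$, the same follows from Lemma~\ref{l:2forms}, since $(G_2,A_1)$ gives the cohomology of $\C P^5$. Hence $\cH$ is the cohomology of the product of a symmetric space with odd-dimensional spheres. This proves (1).

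Now let $\rk G=\rk H$. If $b_2>0$, then (2) is contained in Theorem~\ref{t:b2}. If $b_2=0$, then we have excluded all cases but the symmetric pairs and $G_2/SU(3)=S^6$, and these are geometrically formal.
\end{proof}

\begin{rem}
For $\rk G>\rk H$, Theorem~\ref{t:main} gives everything that the real cohomology algebra can detect, because the algebras it leaves are all realised by geometrically formal manifolds. We do not decide which of the remaining spaces carry formal metrics. A small example is the non-trivial $S^2$-bundle $SU(3)/T^1$ over $S^5$, whose normal homogeneous metric is not formal~\cite{KT3}.
\end{rem}

\begin{rem}
We also do not classify all geometrically formal homogeneous spaces of positive Euler characteristic, and no argument at a single point can do so. Let $\omega_1$ and $\omega_2$ be the K\"ahler forms of the summands of $\R^{12}=\C^3\oplus\C^3$, and put $x=\omega_1\omega_2$ and $y=\omega_1^2-\omega_2^2$. These forms satisfy $2x^2+y^2=0$. They generate an admissible algebra, with basis $1,x,y,x^2,xy,x^3$, which is preserved by the Hodge star. It is isomorphic to the cohomology of $Sp(3)/Sp(1)^3$. This space is not generalised symmetric, and its homogeneous metrics are not formal~\cite{AZ}.
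\end{rem}

\begin{rem}
Heikkil\"a and Pankka~\cite{HP} proved that if a closed connected oriented Riemannian $m$-manifold receives a non-constant quasiregular map from $\R^m$, then its real cohomology embeds in the exterior algebra of $\R^m$. By Lemma~\ref{l:2forms}, the flag manifolds excluded in Theorem~\ref{t:flag} therefore receive no such maps.
\end{rem}

\end{document}
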